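# A short proof of Fei's projection theorem for semi-invariant rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fei proved that if the semi-invariant ring of a quiver is an upper cluster algebra, then so is its projection through a suitable exceptional representation: one deletes a vertex of the ice quiver. We give a short direct proof. It uses neither the upper bound theorem of Berenstein–Fomin–Zelevinsky, nor the embedding theorem of Derksen–Weyman, nor Fei's theory of projectors. It also does not need the exchange matrix to have full rank.

## 1. The theorem

Throughout, $k$ is an algebraically closed field of characteristic zero. We quote three standard results, labelled (S), (P) and (L). Fei's proof uses all three, and the last two are needed even to state the theorem.

### Semi-invariants

Let $Q$ be a finite quiver without oriented cycles, with Euler form $\langle-,-\rangle$, and let $\beta$ be a dimension vector. Put
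$$X=\operatorname{Rep}_\beta(Q),\qquad G=\mathrm{GL}_\beta,\qquad A=\mathrm{SI}_\beta(Q)=k[X]^{\mathrm{SL}_\beta}.$$
The ring $A$ is factorial. Indeed, $\mathrm{SL}_\beta$ is connected and has no nontrivial characters, so it fixes every irreducible factor of an invariant polynomial.

The Euler form is unimodular, so we may write the characters of $G$ as
$$\chi_\alpha(g)=\prod_{i\in Q_0}\det(g_i)^{-\langle\alpha,\mathbf 1_i\rangle},\qquad \alpha\in\mathbb Z^{Q_0},$$
where $\mathbf 1_i$ is the $i$-th unit vector. A function $f$ has *weight* $\alpha$ if $f(gN)=\chi_\alpha(g)f(N)$. Let $A_\alpha$ be the corresponding weight space, and let $\Sigma=\{\alpha: A_\alpha\neq0\}$. A weight $\epsilon\in\Sigma$ is *real* if $\langle\epsilon,\epsilon\rangle=1$. It is *extremal* if it spans an extremal ray of the cone $\mathbb R_{\ge0}\Sigma$.

As in [F], characters are identified with vectors. This means that $\beta$ has no zero entry; otherwise the cone contains a line and has no extremal ray. Thus $A=\bigoplus_\alpha A_\alpha$.

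Write $M\perp N$ if $\operatorname{Hom}(M,N)=\operatorname{Ext}^1(M,N)=0$.

**(S)** [S, §1], [DW1, Theorem 1]. *Each representation $M$ with $\langle\underline{\dim}M,\beta\rangle=0$ defines a determinant $c^M\in A$ of weight $\underline{\dim}M$. Up to a nonzero scalar, it depends only on the isomorphism class of $M$. One has $c^M(N)\ne0$ if and only if $M\perp N$. These determinants span $A$.*

### Projection

A representation $E$ is *exceptional* if $\operatorname{End}E=k$ and $\operatorname{Ext}^1(E,E)=0$.

**(P)** [GL], [S, §2]. *If $E$ is exceptional, there are a quiver $Q'$ with $|Q_0|-1$ vertices and no oriented cycles, and an exact, fully faithful, $k$-linear functor $F:\operatorname{rep}Q'\to\operatorname{rep}Q$ with essential image $E^\perp=\{N:E\perp N\}$.*

Let $\epsilon=\underline{\dim}E$. On dimension vectors, $F$ induces a map
$$\iota:\mathbb Z^{Q'_0}\longrightarrow\epsilon^\perp=\{\alpha\in\mathbb Z^{Q_0}:\langle\epsilon,\alpha\rangle=0\}.$$
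It preserves Euler forms, because $E^\perp$ is closed under extensions. By unimodularity it is split injective, and comparing ranks shows that it is bijective. For $\beta\in\epsilon^\perp$, the *projection* of $(Q,\beta)$ through $E$ is $(Q',\beta')$, where $\beta'=\iota^{-1}\beta$. Fei writes it as $(Q_\epsilon,\beta_\epsilon)$.

### Upper cluster algebras

A *seed* $s=(\Gamma,z)$ consists of an ice quiver $\Gamma$ without loops or 2-cycles and algebraically independent variables $z_v$, one for each vertex. Mutation $\mu_u$ at a mutable vertex $u$ changes $\Gamma$ by the usual rule and replaces $z_u$ by $z_u'$, where
$$z_uz_u'=P_u:=\prod_{v\to u}z_v+\prod_{u\to v}z_v .$$
Let $L(s)$ be the polynomial ring $k[z]$ with the mutable variables inverted. The frozen variables are not inverted. The *upper cluster algebra* $\mathcal U(s_0)$ is the intersection of the rings $L(s)$ over all seeds $s$ reached from $s_0$ by mutations.

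**(L)** [FZ1, Theorem 3.1], [FZ2, Proposition 11.2]. *All variables of all these seeds lie in $\mathcal U(s_0)$.*

Consequently $L(s)$ is the localization of $\mathcal U(s_0)$ at the mutable variables of $s$.

We say that $A=\mathcal U(\Delta,x)$ is *naturally graded* if each $x_v$ has a weight $\sigma_v$ and the two monomials of each $P_u$ have the same weight. This property passes to every seed, because the weight $\sigma'_u$ of $x'_u$ satisfies
$$\sigma_u=\sum_{v\to u}\sigma_v-\sigma_u'=\sum_{u\to v}\sigma_v-\sigma'_u .$$
Write $\Delta_e$ for $\Delta$ with the vertex $e$ deleted.

> **Theorem 1.** Suppose that $\mathrm{SI}_\beta(Q)=\mathcal U(\Delta,x)$ is naturally graded. Let $e$ be a vertex of $\Delta$, mutable or frozen, whose weight $\epsilon=\sigma_e$ is real and extremal. Then $\epsilon$ is the dimension vector of an exceptional representation $E$, we have $\beta\in\epsilon^\perp$, and the projection through $E$ satisfies
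> $$\mathrm{SI}_{\beta'}(Q')\cong\mathcal U(\Delta_e,\bar x),\qquad \bar x_v=x_v\,x_e^{-\langle\epsilon,\sigma_v\rangle}.$$
> This upper cluster algebra is naturally graded, and $\bar x_v$ has weight $\iota^{-1}(\sigma_v-\langle\epsilon,\sigma_v\rangle\epsilon)$.

## 2. Previous work and what is new

With the additional hypothesis that the exchange matrix of $\Delta$ has full rank, Theorem 1 is the main theorem of [F] (Theorem 0.1, restated as Theorem 3.7). Fei's proof is the only one I know. It has three substantial ingredients.

1. He shows that $x_e$ is a *projector*: every semi-invariant of weight $\alpha$ with $d=\langle\epsilon,\alpha\rangle>0$ is divisible by $x_e^d$. This uses an analysis of general morphisms from $E^{\oplus h}$ to a general representation, and the multiplicativity of $c^M$ in exact sequences.
2. He invokes the embedding theorem of Derksen and Weyman [DW2] to identify $\mathrm{SI}_{\beta'}(Q')$ with a subring of $A$.
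3. He reduces to the case of frozen $e$ using the upper bound theorem [BFZ, Corollary 1.9], in a variant with non-inverted frozen variables. This is where full rank enters. His Remark 2.5 allows a coprimality hypothesis instead.

Later treatments of the freezing step still assume full rank and rest on the upper bound theorem; see [CK, Theorem 6.3], [FW, Proposition 1.3] and [HS, Lemma 5.1].

The contribution here is a proof that uses none of these three ingredients and needs no rank or coprimality hypothesis. We never embed $\mathrm{SI}_{\beta'}(Q')$ in $A$, so the divisibility statement in (1) is not needed at all. We identify both sides of the theorem with the degree-zero part of $A[x_e^{-1}]$. On each side the key argument is to write a fraction in lowest terms and see that its denominator is a unit.

Several ideas are borrowed, although everything we use from them is proved below.

- Lemma 2 adapts the argument of Geiss, Leclerc and Schröer for factorial cluster algebras [GLS, Corollary 1.5]; compare [FP, Proposition 3.6]. Our version does not need the irreducibility of cluster variables.
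- Step 2 is an elementary version, for functions, of Schofield's fibre bundle description of $E^\perp$ [S, Theorem 3.2]. Fei uses that description in [F1, §8].
- The rescaling of seeds in Step 3 is Fei's.

## 3. The proof

**Lemma 2.** *Let $s_0=(\Delta,x)$ be a seed such that $\mathcal U=\mathcal U(s_0)$ is factorial. Let $t$ be either $1$ or one of the $x_v$. Suppose that $f$ lies in $L(s_0)[t^{-1}]$, and in $L(\mu_us_0)[t^{-1}]$ for every mutable $u$ with $x_u\neq t$. Then $f\in\mathcal U[t^{-1}]$.*

*Proof.* Write $f=a/b$ in lowest terms in the factorial ring $\mathcal U[t^{-1}]$. Each Laurent ring in the hypothesis is a localization of $\mathcal U[t^{-1}]$ containing $f$, so $b$ is a unit in each of them. Using $s_0$, we see that up to a scalar and a power of $t$,
$$b=\prod_u x_u^{m_u},$$
where $u$ runs over the mutable vertices with $x_u\ne t$.

Suppose $m_u\neq0$. In $L(\mu_us_0)[t^{-1}]$, both $b$ and the other factors of this product are units. Hence $x_u$ and $P_u=x_ux_u'$ are units there, so $P_u$ is a single term. Its two monomials have no variable in common, so $P_u=2$. Thus $x_u$ is a unit of $\mathcal U$. It follows that $b$ is a unit of $\mathcal U[t^{-1}]$. ∎

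We now prove Theorem 1. Put
$$t=x_e,\qquad R=A[t^{-1}],\qquad X_t=\{N\in X:t(N)\neq0\}.$$
The weight space $R_\alpha$ consists of all regular functions of weight $\alpha$ on $X_t$. Give these functions *degree* $\langle\epsilon,\alpha\rangle$, so that $t$ has degree $1$. We show that both rings in the theorem are isomorphic to the degree-zero part
$$D=\bigoplus_{\alpha\in\epsilon^\perp}R_\alpha .$$

### Step 1. Up to a scalar, $t=c^E$ for an exceptional $E$

By (S), $t$ is a linear combination of nonzero determinants $c^M$ with $\underline{\dim}M=\epsilon$. Fix such an $M$, and choose $N\in X$ with $M\perp N$.

Let $I$ be the image of an endomorphism of $M$. Since $I$ is a quotient of $M$, we have $\operatorname{Hom}(I,N)=0$. Since $I$ is a subrepresentation of $M$ and $\operatorname{Ext}^2$ vanishes, we have $\operatorname{Ext}^1(I,N)=0$. So $I\perp N$, and the long exact sequence gives $M/I\perp N$.

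By (S), both $\underline{\dim}I$ and $\epsilon-\underline{\dim}I$ lie in $\Sigma$. Extremality gives $\underline{\dim}I=\lambda\epsilon$ with $0\le\lambda\le1$. But $\lambda=\langle\epsilon,\underline{\dim}I\rangle$ is an integer, so $I=0$ or $I=M$.

Therefore $\operatorname{End}M=k$, and $\langle\epsilon,\epsilon\rangle=1$ gives $\operatorname{Ext}^1(M,M)=0$. So each such $M$ is exceptional and has an open orbit in the affine space $\operatorname{Rep}_\epsilon(Q)$. Open orbits meet, so all these $M$ are isomorphic to a single $E$, and $t$ is proportional to $c^E$. In particular $\beta\in\epsilon^\perp$ and
$$X_t=\{N\in X:E\perp N\}.$$

### Step 2. $D\cong\mathrm{SI}_{\beta'}(Q')$

Put $Y=\operatorname{Rep}_{\beta'}(Q')$ and $H=\mathrm{GL}_{\beta'}$. We first write the functor $F$ of (P) in matrices.

For $i\in Q_0$, the functor $N\mapsto(FN)_i$ is exact, so it is represented by a projective representation of $Q'$. Thus, naturally in $N$,
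$$(FN)_i=\bigoplus_{j\in Q_0'}N_j^{\oplus m_{ij}},\qquad\text{where }\ \iota\mathbf 1_j=\sum_i m_{ij}\mathbf 1_i .$$
By Yoneda's lemma, each arrow of $Q$ acts on $FN$ by a block matrix of fixed linear combinations of paths of $Q'$. So on objects, $F$ gives a polynomial map $\varphi:Y\to X_t$. On isomorphisms, it gives a block-diagonal homomorphism $\rho:H\to G$, with $\varphi(hN)=\rho(h)\varphi(N)$. These maps have three properties.

- **(a)** The map $G\times Y\to X_t$, $(g,N)\mapsto g\varphi(N)$, is onto. This holds because $F$ has essential image $E^\perp$.
- **(b)** If $g\varphi(N)=\varphi(N')$, then $g=\rho(h)$ and $N'=hN$ for some $h\in H$. This holds because $F$ is fully faithful.
- **(c)** $\chi_{\iota\alpha}\circ\rho=\chi_\alpha$ for $\alpha\in\mathbb Z^{Q_0'}$. Indeed, $\sum_im_{ij}\langle\iota\alpha,\mathbf 1_i\rangle=\langle\iota\alpha,\iota\mathbf 1_j\rangle=\langle\alpha,\mathbf 1_j\rangle$.

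By (c), pullback gives a map $\varphi^*:R_{\iota\alpha}\to k[Y]_\alpha$. It is injective by (a). To prove that it is onto, take $f'\in k[Y]_\alpha$ and set
$$f(g\varphi(N))=\chi_{\iota\alpha}(g)\,f'(N).$$
By (a)–(c), this is a well-defined function of weight $\iota\alpha$ on $X_t$, and $f\circ\varphi=f'$.

We check that $f$ is regular. Its graph is the image of $G\times Y$ under a morphism, so it is irreducible and constructible. It projects bijectively onto $X_t$, hence birationally, since the characteristic is zero. So $f=a/b$ on a dense open set, with $a$ and $b$ coprime in the factorial ring $k[X_t]$. The identity $bf=a$ then holds everywhere, because both sides pull back to regular functions on the irreducible variety $G\times Y$. Thus $a$ vanishes wherever $b$ does. By the Nullstellensatz every prime factor of $b$ divides $a$, so $b$ is a unit. We have proved that
$$\varphi^*:R_{\iota\alpha}\xrightarrow{\ \sim\ }k[Y]_\alpha\qquad\text{for all }\alpha\in\mathbb Z^{Q_0'}.\tag{1}$$

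Finally, distinct $\alpha$ give distinct characters of $H$. For suppose $\chi_\alpha=1$. Then the constant $1$ has both weights $\pm\alpha$, so $R_{\pm\iota\alpha}\ne0$ by (1). Hence $n\epsilon\pm\iota\alpha\in\Sigma$ for large $n$, and extremality forces $\iota\alpha\in\mathbb R\epsilon\cap\epsilon^\perp=0$.

Summing (1) over $\alpha$ therefore gives an isomorphism of graded algebras $\varphi^*:D\to\mathrm{SI}_{\beta'}(Q')$.

### Step 3. $D=\mathcal U(\Delta_e,\bar x)$

For homogeneous $z$, put $\bar z=z\,t^{-\deg z}$. Let $s=(\Gamma,z)$ be any seed reached from $s_0=(\Delta,x)$ without mutating at $e$, and put $\bar s=(\Gamma_e,(\bar z_v)_{v\neq e})$.

The bar operation is multiplicative, it is additive on elements of equal degree, and $\bar t=1$. So it turns the exchange relation of $s$ at $u\ne e$ into that of $\bar s$. Deleting $e$ also commutes with quiver mutation at $u$. Hence $\overline{\mu_us}=\mu_u\bar s$, and the $\bar s$ are exactly the seeds reached from $(\Delta_e,\bar x)$.

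Since $L(s)[t^{-1}]=L(\bar s)[t^{\pm1}]$, the ring $L(\bar s)$ is the degree-zero part of $L(s)[t^{-1}]$. So $\mathcal U(\Delta_e,\bar x)$ is the degree-zero part of $\bigcap_sL(s)[t^{-1}]$. This intersection contains $R$, and it equals $R$ by Lemma 2, since $A$ is factorial. Its degree-zero part is therefore $D$.

Steps 2 and 3 give the isomorphism in Theorem 1, and (1) gives the weights of the $\bar x_v$. ∎

## 4. Complement: vertex removal

Lemma 2 also gives Fei's companion result [F, Theorem 0.2] without the rank hypothesis. The argument is essentially his, with Lemma 2 in place of the upper bound theorem. His separate results on bases and quivers with potentials are not treated here.

Let $r$ be a vertex of $Q$ such that
$$\min\Big(\sum_{i\to r}\beta(i),\ \sum_{r\to j}\beta(j)\Big)\le\beta(r),$$
where the sums run over arrows. Form $Q^\circ$ by deleting $r$ and adding an arrow $i\to j$ for each path $i\to r\to j$. Let $\beta^\circ$ be the restriction of $\beta$. In this section the *degree* of a semi-invariant is the exponent of $\det g_r$ in its character, and a subscript $0$ denotes the degree-zero part.

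**Theorem 3.** *Suppose that $A=\mathcal U(\Delta,x)$ is naturally graded. Suppose that every $x_v$ has degree $0$, except for $v$ in a set $V$ of frozen vertices, where the degrees are all positive or all negative. Let $W$ be the set attached to $V$, that is, its set of mutable neighbours. Form $\Delta^\circ$ by deleting $V$ and freezing $W$. Then $\mathrm{SI}_{\beta^\circ}(Q^\circ)$ is the naturally graded upper cluster algebra $\mathcal U(\Delta^\circ,(x_v)_{v\notin V})$.*

*Proof.* Composition through $r$ gives a map $X\to\operatorname{Rep}_{\beta^\circ}(Q^\circ)$, which is onto by the inequality. By the first fundamental theorem for the general linear group, the pullbacks along this map are exactly the $\mathrm{GL}_{\beta(r)}$-invariant polynomials. Hence $\mathrm{SI}_{\beta^\circ}(Q^\circ)\cong A_0$, compatibly with characters.

We may assume that the degrees on $V$ are positive. Let $s=(\Gamma,z)$ be reached from $s_0$ by mutations outside $W$. Such mutations do not change the arrows at $V$, and their exchange relations involve only variables of degree $0$. So deleting $V$ and freezing $W$ gives a seed $s^\circ$, and these are exactly the seeds reached from $s_0^\circ$. The ring $L(s)_0$ consists of the elements of $L(s)$ that involve no variable from $V$.

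Let $f\in L(s)_0$ and $u\in W$. If $f$ is polynomial in $z_u$, then $f\in L(\mu_us)$. Conversely, suppose $f\in L(\mu_us)$. The variable $z_u'=P_u/z_u$ has positive degree, so it occurs in $f$ only with nonpositive exponents. Thus $f$ is polynomial in $z_u$. This proves
$$L(s^\circ)=L(s)_0\cap\bigcap_{u\in W}L(\mu_us).$$
Each of these rings contains $A_0$. Their intersection lies in $L(s_0)_0$ and in $L(\mu_us_0)$ for every mutable $u$. It therefore equals $A_0$, by Lemma 2 with $t=1$. ∎
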